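# Valuations of twin root data and the classification of masures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove for masures the analogue of the Bruhat–Tits classification of Euclidean buildings. In irreducible 2-spherical type of rank at least three, every thick masure comes from a valuation of its twin building at infinity, and is determined by it. Conversely, every locally finite or non-discrete valuation of such a twin building has a masure. Without 2-sphericity existence can fail. This answers a question of Charignon in the negative.

## 1. Introduction

Bruhat and Tits attached a Euclidean building to every valued root datum with finite root system [BT]. Tits proved that all thick irreducible Euclidean buildings of dimension at least three arise in this way [T86, W].

Masures are the analogues of Euclidean buildings for infinite root systems. They were constructed for split Kac–Moody groups by Gaussent and Rousseau [GR, R16], and for almost split groups by Charignon and Rousseau [C, R17]. Rousseau axiomatized them [R11], and Hébert simplified the axioms [H22]. See [H26] for a current account. These constructions all rest on the Kac–Moody algebra and on completions of the group. For an abstract valued root datum, a masure was known only on the assumption that a suitable "good family of parahoric subgroups" exists [C, R17].

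Two problems were left open.

* Rousseau [R11, §4.12] asked for a classification of masures by valuations. He noted that it is blocked by the lack of a masure attached to a valued root datum.
* Charignon [C, §5.6] asked whether every valued root datum has a good family of parahoric subgroups.

Definitions are in §2. In the four theorems, apartments are essential.

**Theorem A.** *Let $\varphi$ be a prevaluation of a root group datum $G$. The following are equivalent.*

1. *$\varphi$ is admissible.*
2. *$G$ acts on a masure, transitively on apartments, so that $N$ acts on an apartment $\mathbb A$ as prescribed by $\varphi$ and each root element $u$ fixes its half-apartment $D(u)$.*

*The masure in (2) is then the space $\mathcal I(\varphi)$. It is thick, and its twin building at infinity is that of $G$.*

**Theorem B (existence).** *Let $G$ have irreducible 2-spherical type of rank at least two. A valuation of $G$ is admissible in each of the following cases.*

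* *(a) It is dense, that is, not discrete.*
* *(b) It is locally finite.*
* *(c) It is discrete, and $T$ has a subgroup $S$ such that $\nu(S)$ has finite index in $\nu(T)$ and $t\in S$ centralizes $U_\beta$ whenever $\beta(\nu t)=0$.*

**Theorem C (classification).** *Fix an infinite irreducible 2-spherical type of rank at least three.*

1. *Every thick masure of this type is isomorphic to $\mathcal I(\varphi)$, for an admissible valuation $\varphi$ of its Moufang twin building at infinity $\Delta$. The valuation is unique up to conjugation and translation.*
2. *The thick masures that are locally finite or dense correspond bijectively, up to isomorphism, to the pairs $(\Delta,\varphi)$ in which $\Delta$ is a Moufang twin building and $\varphi$ is a locally finite or dense valuation, taken up to translation.*

The locally finite masures are the semi-discrete masures of finite thickness used in the theory of Hecke algebras. No group action is assumed in Theorem C. It implies, for example, that every thick masure of type $E_{10}$ is the Gaussent–Rousseau masure of a valued field (Corollary 5.1).

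**Theorem D.** *There is a locally finite valued root datum of type $\tilde A_1$, in Charignon's sense, that has no masure and no good family of parahoric subgroups.*

One 2-spherical case is not settled here. I do not prove existence for discrete valuations that satisfy neither (b) nor (c). Theorems A and C(1) do cover them.

The proof of Theorem B has two main steps. For a dense valuation, every root element of positive depth is a word in *simple* root elements of positive depth, so only rank two relations are needed. This is in the spirit of Suslin's proof that elementary subgroups are normal. For a discrete valuation, we construct a substitute for a ramified extension of scalars, although no field is present. It consists of germs of sequences in $G$ for the profinite topology of $\mathbb Z$.

## 2. Definitions

Fix a generalized Cartan matrix $(a_{ij})_{i,j\in I}$. Realize it on a finite-dimensional real vector space $V$, with linearly independent simple roots $\alpha_i\in V^*$ and coroots $\alpha_i^\vee\in V$. The realization is *essential* if the $\alpha_i$ span $V^*$. The type is *2-spherical* if $a_{ij}a_{ji}\le3$ for $i\neq j$.

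Let $W$ be the Weyl group, $\Phi$ the set of real roots, $C_+$ the open fundamental chamber, and $C_-=-C_+$. Chambers, panels and faces are the $W$-translates of $C_\pm$ and of their faces. A face is *spherical* if its stabilizer is finite. Let $\Pi(C)$ be the set of simple roots of a chamber $C$. We write ${}^gh=ghg^{-1}$.

### Root group data

A *root group datum* is an RGD system $(G,(U_\alpha)_{\alpha\in\Phi},T)$ in the sense of [AB, §8.6]. Put $U_\alpha^*=U_\alpha\setminus\{1\}$ and $U(C)=\langle U_\alpha:\alpha(C)>0\rangle$. We use the following standard facts [AB, Ch. 8; Ré, Ch. 1 and 6].

**(R1)** For $u\in U_\alpha^*$ there are unique $u',u''\in U_{-\alpha}^*$ such that $\mu(u)=u'uu''$ permutes the root groups as $s_\alpha$ does. One has $\mu(u')=\mu(u'')=\mu(u)$. The group $N=\langle T,\mu(u)\rangle$ satisfies $N/T=W$. The subgroup $G^\dagger$ generated by the root groups is again a root group datum, and $N\cap G^\dagger$ is generated by the $\mu(u)$.

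**(R2)** Multiplication $U(-C)\times T\times U(C)\to G$ is injective. Moreover $N\cap U(C)U(-C)=1$ and $G=U(C)NU(C)$.

**(R3)** Let $f$ be a spherical face of $C$. Then $L_f=\langle T,U_\alpha:\alpha(f)=0\rangle$ is a root group datum of finite type. It normalizes $U(f)=\bigcap_{\overline{C'}\supset f}U(C')$, and $U(C)=U(f)\rtimes(U(C)\cap L_f)$. For a panel this reads $U(C)=U(f)\rtimes U_\alpha$, which defines the *$\alpha$-component* of an element of $U(C)$.

A *basic pair* $(a,b)$ consists of two simple roots of one chamber whose reflections generate a finite group. List $\Phi_{ab}=\Phi\cap(\mathbb Na+\mathbb Nb)$ in angular order as $\gamma_1=a,\dots,\gamma_m=b$, and put $\gamma_{i+m}=-\gamma_i$. We call $\gamma_2,\dots,\gamma_{m-1}$ *interior*. The set $U_{ab}=U_{\gamma_1}\cdots U_{\gamma_m}$ is a group, and each of its elements has unique *components* in the $U_{\gamma_i}$.

### Valuations

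Let $\mathbb A$ be $V$ regarded as an affine space. A *prevaluation* consists of maps $\varphi_\alpha:U_\alpha\to\mathbb R\cup\{\infty\}$ and an affine action $\nu$ of $N$ on $\mathbb A$, with linear part $N\to W$, such that:

**(V1)** The sets $\varphi_\alpha^{-1}[k,\infty]$ are subgroups, $\varphi_\alpha^{-1}(\infty)=\{1\}$, and $\varphi_\alpha$ takes at least two finite values.

**(V2)** For $u\in U_\alpha^*$, the element $\mu(u)$ fixes the hyperplane $\alpha+\varphi_\alpha(u)=0$ pointwise.

This hyperplane is the *wall* of $u$. By (R1), the elements $u,u',u''$ have the same wall. The *depth* of $u$ at $x$ is $d_x(u)=\alpha(x)+\varphi_\alpha(u)$, and $D(u)=\{x:d_x(u)\ge0\}$. For $n\in N$ one has $D({}^nu)=nD(u)$. Put $T_0=\ker\nu$. For essential $V$, the action $\nu$ is determined by $\varphi$. *Translating* $\varphi$ means changing the origin of $\mathbb A$.

For $\emptyset\ne\Omega\subset\mathbb A$, let $N_\Omega$ be the pointwise fixer of $\Omega$ in $N$, and put
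$$U_{\alpha,\Omega}=\{u\in U_\alpha:\Omega\subset D(u)\},\qquad P_\Omega=\langle N_\Omega,\ U_{\alpha,\Omega}:\alpha\in\Phi\rangle .$$
A *valuation* is a prevaluation that also satisfies:

**(V3)** For each basic pair, distinct $\alpha,\beta\in\Phi_{ab}$ and $x\in\mathbb A$, the group $[U_{\alpha,x},U_{\beta,x}]$ lies in $\langle U_{\gamma,x}:\gamma\in\mathbb R_{>0}\alpha+\mathbb R_{>0}\beta\rangle$.

Then $U_{ab,x}=\prod_iU_{\gamma_i,x}$ is a group. For $u\in U_\alpha$ and $v\in U_\beta$, the $(p\alpha+q\beta)$-component of their commutator has depth at least $p\,d_x(u)+q\,d_x(v)$. The valuations of [C], restricted to non-divisible roots, are valuations in this sense [C, §3.1.5].

A prevaluation is *admissible* if
$$N\cap U(C)P_x=N_x\qquad\text{for all }x\in\mathbb A\text{ and all chambers }C.$$
It is *locally finite* if $[U_{\alpha,x}:U_{\alpha,y}]<\infty$ whenever $\alpha(y)\le\alpha(x)$. It is *dense* if every $\varphi_\alpha(U_\alpha^*)$ is dense in $\mathbb R$.

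Finally, $\mathcal I(\varphi)$ is the quotient of $G\times\mathbb A$ in which $(g,x)$ is identified with $(h,nx)$ whenever $n\in N$ and $g^{-1}hn\in P_x$. Its apartments are the sets $g\mathbb A$.

### Masures

We use Hébert's form of the axioms [H22, H26]. The model apartment is $\mathbb A$ with a set of walls, infinitely many parallel to each $\ker\alpha$, invariant under the group $W^a$ generated by their reflections. A subset is *enclosed* if it is a finite intersection of closed half-apartments.

Given a point $x$ and faces $f_0,f$, the associated *chimney germ* is represented by the sets $(\Omega\cap(x+f_0))+\xi+f$, where $\Omega$ is a neighbourhood of $x$ and $\xi\in\bar f$. It is *splayed* if $f$ is spherical. Taking $f$ minimal gives the local faces.

A *masure* is a set covered by apartments, each identified with $\mathbb A$ up to $W^a$, such that:

**(M1)** The intersection of two apartments is enclosed, and some isomorphism between them fixes it.

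**(M2)** Any two chimney germs, one of which is splayed, lie in a common apartment.

By (M1), replacing germs by their enclosures does not change (M2). A masure is *thick* if each half-apartment is the intersection of two apartments. It is *dense* if the walls of each direction are dense. It is *locally finite* if its panel trees (§5) are.

A *cell* of a finite set of walls is a component of the complement of their union. Every chimney germ lies in a single face of such a finite arrangement. Hence:

> **(∗)** If finitely many enclosed sets cover an apartment, each chimney germ of the apartment lies in one of them.

## 3. Proof of Theorem A

In this section $V$ need not be essential.

### 3.1. A criterion for admissibility

An *$\Omega$-system* is a family of subgroups $K(C)\le U(C)$, indexed by all chambers, with the following property. Let $C,C'$ share a panel $f$, and let $\alpha\in\Pi(C)$ vanish on $f$. Then, for one and the same subgroup $K(f)\le U(f)$,
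$$K(C)=K(f)\rtimes U_{\alpha,\Omega},\qquad K(C')=K(f)\rtimes U_{-\alpha,\Omega}.$$
The next argument goes back to [BT, §6.4]. See also [C, §3.6].

**Lemma 3.1.** *If $K$ is an $\Omega$-system, then $P_\Omega\subset K(C)K(-C)N_\Omega$ for every $C$.*

*Proof.* Let $u\in U_{\alpha,\Omega}$ and $v\in U_{-\alpha,\Omega}$ be nontrivial. We first show that $uv\in U_{-\alpha,\Omega}U_{\alpha,\Omega}N_\Omega$.

If $u$ and $v$ have the same wall, then $n=\mu(u)\in N_\Omega$ and $uv=u'^{-1}\cdot{}^n(u''^{-1}v)\cdot n$.

Otherwise $w=uv'^{-1}$ has the same wall as $v$, and
$$uv=w'^{-1}\mu(w)\,w''^{-1}\mu(v)\,v''^{-1}\in U_{-\alpha,\Omega}T_0U_\alpha .$$
The same computation for $v^{-1}u^{-1}$, together with (R2), shows that the last factor lies in $U_{\alpha,\Omega}$.

It follows that
$$K(C)K(-C)N_\Omega=K(f)K(-f)\,U_{\alpha,\Omega}U_{-\alpha,\Omega}N_\Omega$$
is unchanged when $C$ is replaced by $C'$. Each root is simple for some chamber with the sign of $C$. So this set is stable under left multiplication by every $U_{\beta,\Omega}$. It therefore contains $P_\Omega=\langle U_{\beta,\Omega}:\beta\in\Phi\rangle N_\Omega$. ∎

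**Proposition 3.2.** *A prevaluation is admissible if and only if an $x$-system exists for every $x$. In that case the groups $K_\Omega(C)=P_\Omega\cap U(C)$ form an $\Omega$-system for every $\Omega$. Moreover $P_x\cap U_{ab}=U_{ab,x}$, and (V3) holds.*

*Proof.* If $x$-systems exist, Lemma 3.1 and (R2) give admissibility.

Conversely, suppose $\varphi$ is admissible. Let $g=hu\in K_\Omega(C)$, with $h\in U(f)$ and $u\in U_\alpha$. If some $x\in\Omega$ lies outside $D(u)$, then $u''\in P_x$, so
$$\mu(u)=u'h^{-1}\cdot gu''\in U(C')P_x.$$
This is impossible, because $\mu(u)$ moves $x$. Hence $u\in U_{\alpha,\Omega}$, and we have a system with $K(f)=P_\Omega\cap U(f)$.

Now apply this successively along the gallery that crosses $\gamma_1,\dots,\gamma_m$. It shows that all components of an element of $P_x\cap U_{ab}$ have nonnegative depth at $x$. This gives the last two assertions. ∎

**Lemma 3.3.** *For any prevaluation, any $g\in G$ and any $C$, there is a finite set of walls such that, for each of its cells $\sigma$, we have $g\in U(C)n_\sigma P_\sigma$ for some $n_\sigma\in N$. If $g\in G^\dagger$, one can take $n_\sigma\in G^\dagger$.*

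*Proof.* The property holds for $g=1$, and is preserved by left multiplication by $TU(C)$. It remains to multiply by $h\in L_f$, where $f$ is a panel of $C$ with root $\alpha$.

Since $L_f=U_\alpha U_{-\alpha}(N\cap L_f)$, (R3) gives $hg\in U(C)vnP_\sigma$ with $v\in U_{-\alpha}$ and $n\in N$. If $v\ne1$, cut $\sigma$ by the wall of $n^{-1}vn$. On a piece $\tau$ with $n\tau\subset D(v)$, we have $vn\in nP_\tau$. On the other piece,
$$vn=v'^{-1}\mu(v)v''^{-1}n\in U(C)\mu(v)nP_\tau.$$
For the last assertion, apply the result to $G^\dagger$. ∎

Until §3.4, assume that $\varphi$ is admissible, and write $\mathcal I=\mathcal I(\varphi)$. Then $\mathbb A$ embeds in $\mathcal I$, and the stabilizer of $x$ is $P_x$. For a nonempty open set $\sigma$, Lemma 3.1 and (R2) give
$$P_\sigma=K_\sigma(-C)K_\sigma(C)T_0,\qquad U(C)\cap U(-C)TP_\sigma\subset P_\sigma. \tag{1}$$

By Lemma 3.3 and admissibility, the formula $\rho_C(ux)=x$, for $u\in U(C)$, defines a retraction $\rho_C:\mathcal I\to\mathbb A$. On $\bar\sigma$ we have $\rho_C(gy)=n_\sigma y$. Put $\rho_\pm=\rho_{C_\pm}$.

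### 3.2. The axioms, when the coroots are independent

Assume in this subsection that the $\alpha_i^\vee$ are linearly independent. Let $\lambda\in V^*$ be positive on all of them. The idea of comparing $\rho_+$ with $\rho_-$ is Hébert's [H22].

**Lemma 3.4.** *For $g\in G$, the function $y\mapsto\lambda(\rho_+(gy))$ is concave, and $y\mapsto\lambda(\rho_-(gy))$ is convex.*

*Proof.* Let $C=C_\pm$. It suffices to examine two cells $\sigma,\tau$ of Lemma 3.3 that are adjacent along a wall $M$. Write $n_\sigma M=\{\beta+k=0\}$, with $\beta(C)>0$. The element $n=n_\sigma n_\tau^{-1}$ fixes this wall, so it acts trivially or as the reflection.

In the second case, $\Omega=n_\sigma\sigma\cap n_\tau\tau$ is a nonempty open set, and $n\in P_\Omega U(C)P_\Omega$. Suppose that $\beta+k>0$ on $\Omega$. Choose $v\in U_{-\beta}$ with wall $n_\sigma M$. Then $v',v''\in P_\Omega$ and $\mu(v)\in nT_0$. By (1),
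$$v\in P_\Omega U(C)P_\Omega\subset K_\Omega(-C)\,TU(C)\,K_\Omega(-C).$$
By (R2), $v\in K_\Omega(-C)$. Hence the reflection $\mu(v)$ fixes $\Omega$, which is absurd.

So $\beta+k<0$ on $\Omega$. With $y'=n_\sigma y$, we get on $\bar\sigma\cup\bar\tau$
$$\rho_C(gy)=y'-\max(0,\beta(y')+k)\,\beta^\vee .$$
The number $\lambda(\beta^\vee)$ is positive for $C_+$ and negative for $C_-$. ∎

**Proposition 3.5.** *$\mathcal I$ satisfies (M1), with the charts $y\mapsto gy$ for $g\in G^\dagger$.*

*Proof.* Put $\delta(z)=\lambda(\rho_-z-\rho_+z)$. We claim that $\delta\ge0$, with equality exactly on $\mathbb A$.

Every point has the form $ux$ with $u\in U(C_+)$. The function $y\mapsto\delta(uy)$ is convex, and it vanishes on a sector because $u$ fixes one. So it is nonnegative, and its zero set $Z$ is the closure of its interior. Let $\sigma$ be a cell for $(u,C_-)$ that meets this interior. Then $\lambda(n_\sigma y)=\lambda(y)$ on an open set. Since $\lambda$ has trivial stabilizer in $W$, we get $n_\sigma\in T$. By (1), $u\in P_\sigma$. Thus $u$ fixes $Z$, which proves the claim.

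Now let $g\in G^\dagger$, and suppose that $\Omega=\{y:gy\in\mathbb A\}$ is nonempty. It is the zero set of the nonnegative convex function $\delta(g\,\cdot)$. Hence it is a convex union of closed faces of a finite arrangement of walls. Its affine hull is an intersection of walls, and each of its relative facets is cut out by a wall. So $\Omega$ is enclosed.

On $\Omega$ we have $gy=\rho_+(gy)=\rho_-(gy)$. So $\lambda(gy)$ is both concave and convex there. The possible forms $\lambda$ span $V^*$, so $g$ is affine on $\Omega$. It agrees with some $n_\sigma\in N\cap G^\dagger$ on a relatively open subset of $\Omega$, hence on all of $\Omega$.

This shows that the charts of an apartment differ by elements of $W^a$. It also shows that $gn_\sigma^{-1}:\mathbb A\to g\mathbb A$ fixes the intersection. ∎

By Lemma 3.3, a point $z$ and a sector germ $c$ lie in a common apartment. By (M1), the closed sector $Q(z,c)$ with tip $z$ and germ $c$ does not depend on that apartment.

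**Lemma 3.6.** *Suppose that $W$ is finite. Let $z\in\mathbb A$, and let $A$ be an apartment. Then $A$ is covered by the finitely many sectors $Q(z,c)$, where $c$ runs over the sector germs of $A$.*

*Proof.* Let $c=gC_+$ be any sector germ. Take a cell $\sigma$ with $g^{-1}\in U(C_+)nP_\sigma$, and put $C=n^{-1}C_+$. By (1), $c=vC$ for some $v\in K_\sigma(-C)$. Thus:

> (†) $\bar\sigma$ lies in the apartment $v\mathbb A$, where $v\in P_\sigma$. In this apartment, $c$ is opposite a sector germ of $\mathbb A$.

By transport, (†) also holds with $A$ in place of $\mathbb A$.

Let $Y$ be the part of $A$ covered by the sectors in the statement. It is closed and nonempty, and each of its points shares an apartment with $z$.

Conversely, let $y\in A$ share an apartment with $z$. Since $W$ is finite, $z\in Q(y,c)$ for some sector germ $c$. Apply (†) to $A$ and $c$. For each cell with $y\in\bar\sigma$, we obtain an apartment that contains $\bar\sigma$ and $z$, in which $c$ is opposite a germ $c'$ of $A$. Hence $y\in Q(z,c')$, so $y\in Y$. Also, every point near $y$ shares an apartment with $z$. So $Y$ is open, and $Y=A$. ∎

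**Proposition 3.7.** *$\mathcal I$ satisfies (M2).*

*Proof.* Let $\mathfrak R\subset\mathbb A$ be the splayed germ defined by $(x,f_0,f)$. By (∗) and (M1), it suffices to cover any apartment by finitely many apartments containing $\mathfrak R$. By Lemma 3.3 and (R3), it is covered by finitely many apartments $hl\mathbb A$, with $h\in U(f)$ and $l\in L_f$.

The fixed set of $h$ in $\mathbb A$ is $\mathbb A\cap h\mathbb A$. It is enclosed, and it contains a sector in each direction $C$ with $\bar C\supset f$. So the half-apartments defining it have roots that are positive on $f$. Hence $h$ fixes $\mathfrak R$.

The prevaluation of $L_f$ is admissible, and its space maps $L_f$-equivariantly to $\mathcal I$. In that space, Lemma 3.6 covers $l\mathbb A$ by finitely many sectors with tip $x$. By (†), each of these sectors lies in an apartment $v\mathbb A$, where $v\in L_f$ fixes a closed cell containing the germ of $x+f_0$ at $x$. Cells for $L_f$ are invariant under translation by the span of $f$. So $v$ fixes $\mathfrak R$, and the apartments $hv\mathbb A$ give the required covering. ∎

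### 3.3. Removing the independence assumption

Put $Z=\mathbb R^I$ and $\tilde V=V\oplus Z$, with coroots $(\alpha_i^\vee,e_i)$ and roots pulled back from $V$.

**Lemma 3.8.** *There is a central extension $\tilde G$ of $G$ by $Z$ that is a root group datum with the same root groups. The prevaluation lifts to a prevaluation on $\tilde V$ in which $Z$ acts by translations.*

*Proof.* For spherical $J\subset I$, let $Q_J$ be the standard positive parabolic subgroup, and put $N_J=N\cap Q_J$. Let $V_J$ and $\tilde V_J$ be the spans of the coroots indexed by $J$. The map $\tilde V_J\to V_J$ is bijective.

The group $N_J$ acts on $V/V_J$ by translations, and its elements $\mu(u)$ act trivially. By (R1) and (R3), this action extends to a homomorphism $Q_J\to V/V_J$ that is trivial on root groups. Put
$$\tilde Q_J=Q_J\times_{V/V_J}\tilde V/\tilde V_J .$$
These are compatible central extensions by $Z$.

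The group $G$ acts on the Davis realization of its positive building, which is CAT(0) [AB, Ch. 12]. The action has a strict fundamental domain, with stabilizers $Q_J$, and $G=\varinjlim Q_J$. The simple complex of groups $(\tilde Q_J)$ has the same local developments. So it is strictly developable [BH, II.12.28]. Thus $\tilde G=\varinjlim\tilde Q_J$ is a central extension of $G$ by $Z$.

The preimage $\tilde N_J$ of $N_J$ acts on $\tilde V=V\times_{V/V_J}\tilde V/\tilde V_J$. Since $W=\varinjlim W_J$, these actions define an action of the preimage $\tilde N$ of $N$.

Lift the root groups contained in $Q_J$ by $u\mapsto(u,0)$. Then $\tilde N_{\{i\}}$ permutes the lifts indexed by $\Phi^+\cup\{-\alpha_i\}$. If $\beta$ and $w\beta$ are positive, so are all intermediate roots along a reduced word for $w$. Hence the lifts extend uniquely to an $\tilde N$-equivariant family indexed by $\Phi$. The commutator relations hold, because every prenilpotent pair is conjugate into $\Phi^+$. The other axioms, and (V2), follow inside $\tilde Q_{\{i\}}$ or by projecting to $G$. ∎

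By (R2), the maps $\tilde U(C)\to U(C)$ are isomorphisms. So $x$-systems lift, and the lifted prevaluation is admissible. Its space $\tilde{\mathcal I}$ is a masure by §3.2. The group $Z$ translates each apartment parallel to all its walls, and $\mathcal I=\tilde{\mathcal I}/Z$. Hence $\mathcal I$ is a masure.

By Proposition 3.2, $\mathbb A\cap u\mathbb A=D(u)$ for a root element $u$. So $\mathcal I$ is thick. By (R2), the stabilizer of the sector germ $C_\pm$ is $TU(C_\pm)$. So the twin building at infinity is that of $G$.

### 3.4. Necessity and uniqueness

The next proposition, applied to $j_g(y)=gy$, completes the proof of Theorem A. It does not assume that $G$ acts on $\mathcal J$.

**Proposition 3.9.** *Let $\varphi$ be a prevaluation and $\mathcal J$ a masure. Suppose we are given affine bijections $j_g$, for $g\in G$, from $\mathbb A$ onto apartments of $\mathcal J$. Suppose that every apartment occurs, and that*
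$$j_{gn}=j_g\circ n\quad(n\in N),\qquad j_{gu}=j_g\text{ on }D(u)\quad(u\in U_\alpha).$$
*Then $\varphi$ is admissible, and $gy\mapsto j_g(y)$ is a bijection $\mathcal I(\varphi)\to\mathcal J$.*

*Proof.* For $p\in P_x$ we have $j_{gp}(x)=j_g(x)$. So the map is well defined, and it is surjective.

For $u\in U(C)$, the charts $j_{gu}$ and $j_g$ agree on a sector of direction $C$. Therefore $j_{gu}j_g^{-1}$ is the isomorphism given by (M1), and
$$j_{gu}(x)=j_g(y)\ \Longrightarrow\ x=y\ \text{ and }\ j_{gu}=j_g\text{ on }x+C. \tag{2}$$
If $n=up\in N\cap U(C)P_x$, then $j_1(nx)=j_u(x)$, so $nx=x$. Thus $\varphi$ is admissible.

Any two points of $\mathcal I(\varphi)$ can be written $gy$ and $gux$, with $u\in U(C_+)$. Suppose that they have the same image. Then (2) applies. Choose a cell $\sigma$ for $(u,C_-)$ that meets $x+C_+$ and has $x\in\bar\sigma$. Write $u\in vnP_\sigma$, with $v\in U(C_-)$.

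For $y'\in\sigma\cap(x+C_+)$ we have $j_g(y')=j_{gv}(ny')$, so $ny'=y'$ by (2). Hence $n\in T$. By (1), $u\in P_\sigma\subset P_x$, and the two points coincide. ∎

## 4. Proof of Theorem B

Now $\varphi$ is a valuation, and the type is irreducible and 2-spherical, of rank at least two.

The set $\varphi_\alpha(U_\alpha^*)$ is stable under reflection in each of its points. So it is dense or an arithmetic progression. Its differences, multiplied by $\beta(\alpha^\vee)$, preserve $\varphi_\beta(U_\beta^*)$. By irreducibility, either all these sets are dense, or all are progressions with commensurable steps.

### 4.1. Rank two

Fix a basic pair $(a,b)$. A *corner* is a point that lies on a wall of direction $a$ and on a wall of direction $b$. Let $\pi:U_{\gamma_2}\cdots U_{\gamma_m}\to U_{\gamma_2}$ be the first component. It is a homomorphism. The following computation is that of [TW, (6.4)].

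**Lemma 4.1.**

1. *For $e\in U_a^*$ and $u\in U_b$, one has $\pi(e^{-1}ue)=\mu(e)^{-1}u\,\mu(e)$.*
2. *Let $\gamma_i$ be interior, $v\in U_{\gamma_i}^*$ and $w\in U^*_{\gamma_{i-m+1}}$. Let $x$ lie on the walls of $v$ and $w$. Then there are $u_j\in U_{\gamma_j,x}$ with $u_i=v$ and $u_1^{-1}u_mu_1=u_2\cdots u_m$.*

*Proof.* Put $l=k+m-1$. Any nontrivial $u_k\in U_{\gamma_k}$ and $u_l\in U_{\gamma_l}$ satisfy a relation
$$u_k^{-1}u_lu_k=u_{k+1}\cdots u_l. \tag{$*_k$}$$
Put $n=\mu(u_k)$ and $u_{l+1}=u_k''$. Since $u_k'\in U_{\gamma_{l+1}}$ commutes with $u_l$, the left side equals $u_{l+1}(n^{-1}u_ln)u_{l+1}^{-1}$. Comparing first components gives $u_{k+1}=n^{-1}u_ln$. This proves (1).

Substituting this back gives $(*_{k+1})$. If the walls of $u_k$ and $u_l$ pass through $x$, so do those of $u_{k+1}$ and $u_{l+1}$. Start from the pair $(w,v)$ and iterate until $k=1$. Then apply (V3). ∎

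**Lemma 4.2.** *The subgroups $U_{ab,y}$, for $y\in\mathbb A$, are a basis of neighbourhoods of $1$ for a group topology on $U_{ab}$, in which the components are continuous.*

*Let $x$ be a corner. Let $O\subset U_{ab}$ be the open set of elements whose components all have positive depth at $x$. There are $g\in\langle U_{a,x},U_{b,x}\rangle$ and continuous maps $u_i$ on $O$, with values alternately in $U_{a,x}$ and $U_{b,x}$, such that*
$$gv=u_1(v)\cdots u_m(v)\qquad(v\in O).$$

*Proof.* The groups $U_{\gamma_k\gamma_{k+m-1},y}$ form $y$-systems for $\langle T,U_{\pm a},U_{\pm b}\rangle$. By §3, this group acts on a two-dimensional Euclidean building. We use two standard facts about such buildings [P].

* The germs of sectors at $x$ form a spherical building. The map $d\mapsto\bar d$ from chambers at infinity to germs at $x$ sends $i$-adjacent chambers to $i$-adjacent or equal chambers.
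* If $\bar d$ and $\bar d'$ are opposite, then the apartment containing $d$ and $d'$ contains $x$.

*Factorization.* Let $C=\{a>0,\ b>0\}$ and $d_0=-C$. Choose $e_1,\dots,e_m$ alternately in $U_a^*$ and $U_b^*$, with walls through $x$. Put $g=e_1\cdots e_m$ and $d_i=e_1\cdots e_i\,d_0$. Then $(\bar d_i)$ is a non-stammering gallery of reduced type and length $m$. Each $\bar d_i$ is opposite $\bar C$.

For $v\in O$, the chamber $gvd_0$ has germ $\bar d_m$, so it is opposite $d_0$. Let $(d_i')$ be the gallery of the same type from $d_0$ to $gvd_0$. It must map to $(\bar d_i)$.

Suppose that $d'_{i-1}=u_1\cdots u_{i-1}d_0$, and that the next step has type $a$, say. The $a$-panel of $d_0$ consists of $s_ad_0$ and the chambers $ud_0$ with $u\in U_a$. If $u\notin U_{a,x}$, then $ud_0=u'^{-1}s_ad_0$ has the germ of $s_ad_0$, which is not opposite $\bar C$. Hence $d_i'=u_1\cdots u_i\,d_0$ with $u_i\in U_{a,x}$. Since $d_0$ has trivial stabilizer in $U_{ab}$, we obtain $gv=u_1\cdots u_m$.

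*Topology.* Fix $u\in U_\gamma$, and let $v\to1$ in $U_{\gamma'}$. We must show that ${}^uv\to1$. For $\gamma'\ne\gamma$ this follows from (V3).

For $\gamma'=\gamma$, use irreducibility to choose a basic pair $(a',b')$ for which $\gamma$ is interior. By the factorization, $v\in\langle U_{a',x'},U_{b',x'}\rangle$, for corners $x'$ with $a'(x'),b'(x')\to-\infty$. By (V3), $u$ conjugates these two groups into $U_{a'b',y}$, with $a'(y),b'(y)\to-\infty$. So ${}^uv\to1$.

Each projection $U_{\gamma_i}\cdots U_{\gamma_m}\to U_{\gamma_i}$ is a continuous homomorphism. So the components are continuous, by induction on $i$.

*Continuity of the $u_i$.* Let $v_1,v_2\in O$ satisfy $v_1^{-1}v_2\in U_{ab,y}$, with $y$ deep in $x-C$. The apartment containing $d_0$ and $gv_kd_0$ contains $x$. So it contains the point $z=gv_1y=gv_2y$, and hence $Q(z,d_0)$. The two apartments therefore share a large ball about $x$.

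On this ball, the sectors from $x$ to the $i$-th chambers of the two galleries agree. So $u_1(v_1)\cdots u_i(v_1)$ and $u_1(v_2)\cdots u_i(v_2)$ have the same effect on a point $y'$ deep in $x-C$. By Proposition 3.2, they lie in the same coset of $U_{ab,y'}$. The partial products are thus continuous, and so are the $u_i$. ∎

### 4.2. Recurrence of the torus action

In case (b), put $S=T$. Give $\mathbb Z$ its profinite topology.

**Lemma 4.3.** *Assume (b) or (c). Let $s,t\in S$ satisfy $\beta(\nu s)=\beta(\nu t)$. If $n\mapsto v_n\in U_\beta$ is continuous, then so is $n\mapsto{}^{s^{-n}t^n}v_n$.*

*Proof.* In case (c), $s^{-n}t^n$ centralizes $U_\beta$. Assume (b). Since $s^{-n}t^n$ preserves $\varphi_\beta$, we may suppose that $v_n=v\ne1$ is constant.

For $r>0$, let $\mathcal S_r(\beta)$ be the set of cosets
$$u\cdot\varphi_\beta^{-1}[\varphi_\beta(u)+r,\infty],\qquad u\in U_\beta^*.$$
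There are finitely many cosets of each valuation. We claim that $T_0$ acts on $\mathcal S_r(\beta)$ through a finite group.

Choose a basic pair $(a,b)$ with $b=\beta$ and $m\ge3$. Let $e\in U_a^*$ and $u\in U_b^*$, and take $x$ on both their walls. Write $e^{-1}ue=u_2\cdots u_m$, with $u_j\in U_{\gamma_j,x}$ and $d_x(u_2)=0$. Let $h\in U_a$ have depth at least $r'>0$ at $x$.

The element $h$ commutes with $u_2$. For $j>2$, (V3) shows that $\pi(h^{-1}u_jh)$ has depth at least $cr'$, where $c>0$ depends only on $\Phi_{ab}$. Take $r'=r/c$. By Lemma 4.1(1), the bijection $\mathcal S_r(b)\to\mathcal S_r(\gamma_2)$ induced by $\mu(e)^{-1}$ then depends only on the class of $e$ in $\mathcal S_{r'}(a)$.

Choose $e_1,e_2\in U_a^*$ with different walls, and put $\tau=\mu(e_1)\mu(e_2)^{-1}$. It shifts $\varphi_\beta$ by a nonzero constant $\ell$. Consider the subgroup of $T_0$ that fixes the classes of $e_1$ and $e_2$, and all classes in $\mathcal S_r(\beta)$ with valuation in $[0,|\ell|]$. This subgroup has finite index. It commutes with $\tau$ on $\mathcal S_r(\beta)$, so it acts trivially. This proves the claim.

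Since $T/T_0$ is abelian, the permutation group induced by $T$ on $\mathcal S_r(\beta)$ has finite commutator subgroup. So some powers $s^k$ and $t^k$ are central in it. In this group,
$$s^{-(n+kl)}t^{n+kl}=s^{-n}t^n(s^{-k}t^k)^l .$$
The element $s^{-k}t^k$ permutes the finitely many classes with the valuation of $v$. Hence the class of ${}^{s^{-n}t^n}v$ is periodic in $n$. This holds for every $r$, which proves continuity. ∎

### 4.3. A formal ramified extension

Assume (b) or (c). Let $\hat G$ be the group of germs at $0$ of arbitrary maps $\mathbb Z\to G$, for the profinite topology. It contains $G$ as the constants. Call a germ *continuous* if it has a continuous representative on some subgroup $k\mathbb Z$, with $k\geq1$.

Let $\Theta$ be the set of germs $\theta:n\mapsto t^{n/k}$, with $t\in S$ and $k\ge1$. Put $\nu\theta=\nu(t)/k$. The set $\Gamma=\beta(\nu\Theta)$ is a one-dimensional $\mathbb Q$-subspace of $\mathbb R$, independent of $\beta$, and $\nu\Theta\supset\Gamma\beta^\vee$. Hence, for distinct $\alpha,\beta\in\Phi_{ab}$,
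$$(\alpha,\beta):\nu\Theta\to\Gamma^2\quad\text{is surjective.} \tag{3}$$

A germ $u$ with values in $U_\beta$ is *homogeneous of degree* $j\in\Gamma$ if $u={}^\theta v$, where $v$ is continuous and $\beta(\nu\theta)=-j$. Then $\varphi_\beta(u_n)=\varphi_\beta(v_n)+jn$. By Lemma 4.3, **any** $\theta$ with $\beta(\nu\theta)=-j$ can be used. In particular, the homogeneous germs of degree $j$ form a group. Define the *depth* of $u$ at $y$ by
$$\hat d_y(u)=d_y(u_0)+j=d_{y-\nu\theta}(u_0),$$
where $u_0$ is the value at $n=0$. Over a field with uniformizer $\varpi$, the germ $n\mapsto\varpi^{jn}$ would thus play the role of $\varpi^j$.

In case (a), put $\hat G=G$ and $\Theta=\{1\}$, and call every root element homogeneous of degree $0$.

In all cases, let $\hat U_{\beta,y}$ be the group generated by the homogeneous germs in $U_\beta$ of **strictly positive** depth at $y$. By (3), homogeneous germs $u$ in $U_\alpha$ and $v$ in $U_\beta$ can be written with the same $\theta$. So Lemma 4.2 and (V3) give:

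> **(∗∗)** For distinct $\alpha,\beta\in\Phi_{ab}$, the $(p\alpha+q\beta)$-component of the commutator of $u$ and $v$ is homogeneous. Its depth is at least $p\,\hat d_y(u)+q\,\hat d_y(v)$.

**Lemma 4.4 (generation).** *For every $\gamma\in\Phi_{ab}$, the group $\hat U_{\gamma,y}$ lies in $H=\langle\hat U_{a,y},\hat U_{b,y}\rangle$.*

*Proof.* Let $\gamma=pa+qb$ be interior. Let $u={}^\theta v$ be a homogeneous germ in $U_\gamma$, of depth $r>0$.

*Large depth.* Choose $R$ such that every point $y'$ has a corner $x$ with $0<\gamma'(y'-x)<R$ for all $\gamma'\in\Phi_{ab}$. Suppose $r\ge R$, allowing $r=\infty$. Take $y'=y-\nu\theta$. Then $v_n\in O$ for $n$ near $0$. Lemma 4.2 writes $v$ as a product of continuous germs with values in $U_{a,x}$ or $U_{b,x}$. These have positive depth at $y'$. Conjugating by $\theta$ gives $u\in H$.

*Arbitrary depth.* Call $r/\sqrt{pq}$ the *weight* of $u$. We show that $u$ is a product of elements of $H$ and of homogeneous germs in interior root groups of weight at least $\kappa r/\sqrt{pq}$. Here $\kappa>1$ depends only on $\Phi_{ab}$. Finitely many iterations then reduce to the case of large depth.

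We may assume $u_0\ne1$. Apply Lemma 4.1(2) to $u_0$, obtaining a point $x$ and a commutator relation. The vector $z=y-\nu\theta-x$ satisfies $\gamma(z)=r$. In case (a) we can vary $w$. In cases (b) and (c) we can vary $\theta$, by (3). Either way, $(a(z),b(z))$ ranges over a dense subset of the line $\gamma=r$. Choose it close to $(r/2p,\ r/2q)$.

Now $u={}^\theta u_0\cdot{}^\theta(u_0^{-1}v)$, and the second factor has infinite depth. Conjugate the commutator relation by $\theta$. Its $a$-term and its $b$-term have positive depth, so they lie in $H$. Its $\gamma$-term is ${}^\theta u_0$. The term of any other interior root $\gamma'=p'a+q'b$ has depth at least $\gamma'(z)$. At the point $(r/2p,\ r/2q)$,
$$\frac{\gamma'(z)}{\sqrt{p'q'}}=\frac{\xi+\xi^{-1}}2\cdot\frac r{\sqrt{pq}},\qquad \xi=\sqrt{\frac{p'q}{pq'}}\ne1 .$$
So any $\kappa>1$ smaller than these finitely many factors $(\xi+\xi^{-1})/2$ will do. ∎

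**Lemma 4.5 (separation).** *For every root $a$, one has $\hat U_{a,y}\cap G\subset U_{a,y}$.*

*Proof.* This is clear in case (a). Assume (b) or (c).

First let $U_\beta$ be abelian, and write it additively. We claim that homogeneous germs of different degrees are independent. Suppose that $\sum_j\psi_j=0$, with $\psi_j$ of degree $j$, and let $j$ be minimal with $\psi_j\neq0$. Work on a subgroup $k\mathbb Z$ on which this identity holds, the terms of lower degree vanish, and the functions $v$ defining the other terms are continuous and bounded.

Choose $n\in k\mathbb Z$ with $\psi_j(n)\ne0$, and put $n_l=n+l!$. By continuity, $\varphi_\beta(\psi_j(n_l))-jn_l$ is eventually a finite constant. For $j'>j$, we have $\varphi_\beta(\psi_{j'}(n_l))\ge j'n_l-O(1)$. As $n_l\to+\infty$, this contradicts the identity.

So a homogeneous element of $\hat U_{\beta,y}$ is a sum of generators of its own degree. Evaluating at $0$ shows that it has positive depth. This proves the lemma when $U_a$ is abelian.

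Now let $U_a$ be non-abelian. Choose a basic pair $(a,b)$ with $m\ge3$. In a Moufang triangle, quadrangle or hexagon, at least one of the two simple root groups is abelian [TW, Ch. 16–17]. So $U_b$ and its conjugate $U_{\gamma_2}$ are abelian.

Suppose that $e\in\hat U_{a,y}\cap G$ has $d_y(e)<0$. Since $\Gamma$ is dense, there are homogeneous germs $u$ in $U_b$ of arbitrarily small positive depth. By (∗∗), $e$ normalizes $\langle\hat U_{\gamma_2,y},\dots,\hat U_{\gamma_m,y}\rangle$. Hence $\pi(e^{-1}ue)\in\hat U_{\gamma_2,y}$. By (∗∗) and Lemma 4.1(1), this germ is homogeneous of depth
$$\hat d_y(u)+|b(a^\vee)|\,d_y(e).$$
This can be made negative, which contradicts the abelian case. ∎

### 4.4. Conclusion

Put $\hat K_y(C)=\langle\hat U_{\alpha,y}:\alpha\in\Pi(C)\rangle$. Let $C,C'$ share the panel $f$, with root $a\in\Pi(C)$. By 2-sphericity, $(a,b)$ is a basic pair for every other $b\in\Pi(C)$. The finite set
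$$\Psi_f=\bigcup_{b\in\Pi(C)\setminus\{a\}}\Phi_{ab}\setminus\{a\}$$
is the same whether it is computed from $C$ or from $C'$. Put $\hat K_y(f)=\langle\hat U_{\gamma,y}:\gamma\in\Psi_f\rangle$.

This group is normalized by $\hat U_{\pm a,y}$, by (∗∗). It lies in $\hat K_y(C)$ and in $\hat K_y(C')$, by Lemma 4.4. It contains all their generators other than $\hat U_{\pm a,y}$. Hence
$$\hat K_y(C)=\hat K_y(f)\rtimes\hat U_{a,y},\qquad\hat K_y(C')=\hat K_y(f)\rtimes\hat U_{-a,y}.$$

Fix $x\in\mathbb A$, and put $K(C)=G\cap\bigcap_{y\in x+C}\hat K_y(C)$. This group contains $U_{a,x}$. By Lemma 4.5, the $a$-components of its elements lie in $\bigcap_{y\in x+C}U_{a,y}=U_{a,x}$. So
$$K(C)=\Big(G\cap\bigcap_{y\in x+C}\hat K_y(f)\Big)\rtimes U_{a,x}.$$

The group $\hat K_y(f)$ increases with the finitely many numbers $\gamma(y)$, for $\gamma\in\Psi_f$. These roots are positive on both $C$ and $C'$. So the intersections over $x+C$ and over $x+C'$ coincide.

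Thus $K$ is an $x$-system, and Theorem B follows from Proposition 3.2. ∎

## 5. Proof of Theorem C

We adapt the strategy of [T86]. Let $\mathcal J$ be a thick essential masure of the given type. We use the following results of Rousseau [R11, Prop. 2.9, Thms. 3.4 and 3.7, and §4].

**(F1)** The sector germs are the chambers of a twin building $\Delta$. Its twin apartments correspond bijectively to the apartments of $\mathcal J$.

**(F2)** Each panel $R$ of $\Delta$ has an associated real tree $X_R$. An apartment $A$ containing $R$, with corresponding root $\alpha$, projects onto a line $A/\ker\alpha$ of $X_R$, metrized by $\alpha$. These lines cover $X_R$, and their ends are the chambers of $R$. The projections agree on intersections of apartments.

**(F3)** For opposite panels $R,R'$ there is an isometry $X_R\to X_{R'}$, compatible with all apartments containing both. On ends it induces the projection $R\to R'$.

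**(F4)** If two distinct apartments $A,A'$ share a twin root, they meet in a half-apartment $H$. If $A=H\cup H'$ and $A'=H\cup H''$, then $A''=H'\cup H''$ is an apartment. For a panel $R$ on the common wall, that wall projects to the centre of the resulting tripod in $X_R$.

Thickness makes every panel of $\Delta$ infinite. So $\Delta$ is Moufang, by the theorem of Tits and Mühlherr–Ronan [T92; MR; AB, Thm. 8.27]. Fix an apartment $\mathbb A$. Its root groups generate a root group datum $G$, which is transitive on twin apartments. So far, $G$ acts only on $\Delta$.

**Step 1. Each $g\in G$ induces isometries $X_R\to X_{gR}$.**

It suffices to treat $u\in U_\alpha$. It fixes pointwise every panel interior to the twin root $\alpha$. By irreducibility, there is such a panel $R_0$ with the type and sign of $R$. In a thick twin building, $R$ and $R_0$ have a common opposite panel. Since $u$ commutes with projections, (F3) expresses its action on $R$ as a composite of maps induced by isometries.

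**Step 2. Each $g\in G$ induces affine bijections $g_A:A\to gA$.**

Let $c$ be a chamber at infinity of an apartment $A$. Since $A$ is essential, the projections to the trees of the panels of $c$ identify $A$ with a product of lines. So Step 1 defines an affine bijection $g_A^c:A\to gA$. Its linear part is the type-preserving map that induces $g$ at infinity, and does not depend on $c$. There are two compatibilities.

(i) If $d$ is opposite $c$ in $A$, then $g_A^c=g_A^d$, by (F3).

(ii) In the situation of (F4), let $c\subset H$ have a panel on the wall. Then $g_A^c=g_{A'}^c$ on $H$. Indeed, isometries preserve centres of tripods, so both maps send $H$ onto $gA\cap gA'$. The two images of a point of $H$ have the same projections to the trees of $gc$, so they are equal.

Let $c,c'$ be adjacent in $A$. By thickness, choose a configuration (F4) with $c\subset H$ and $c'\subset H'$. Let $d\subset H''$ be opposite $c$ in $A'$. Then $d$ is opposite $c'$ in $A''$. On the common wall,
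$$g_A^c=g_{A'}^c=g_{A'}^d=g_{A''}^d=g_{A''}^{c'}=g_A^{c'} .$$
Since the linear parts agree, $g_A^c=g_A^{c'}$ everywhere. With (i), this shows that $g_A=g_A^c$ does not depend on $c$. Clearly $(gh)_A=g_{hA}h_A$.

**Step 3. The valuation.**

Put $j_g=g_{\mathbb A}$, and $\nu(n)=n_{\mathbb A}$ for $n\in N$. For $u\in U_\alpha^*$, define $\varphi_\alpha(u)$ by $D(u)=\mathbb A\cap u\mathbb A$.

Let $\iota:u\mathbb A\to\mathbb A$ be the isomorphism fixing $D(u)$. Then $\iota\circ u_{\mathbb A}$ is a translation. The element $u$ acts trivially on the tree of each panel interior to $\alpha$. So the roots of these panels vanish on the translation vector. By irreducibility these roots span $V^*$. Hence $u_{\mathbb A}$ is the identity on $D(u)$. With (ii), we obtain
$$j_{gn}=j_g\circ\nu(n),\qquad j_{gu}=g_{u\mathbb A}u_{\mathbb A}=j_g\ \text{ on }D(u).$$

The second identity gives $D(u^{-1})=D(u)$ and $D(u_1u_2)\supset D(u_1)\cap D(u_2)$ within $U_\alpha$. By thickness and the Moufang property, every wall of $\mathbb A$ occurs. This proves (V1).

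For (V2), write $\mathbb A=H\cup H'$ and $u\mathbb A=H\cup H''$. The element $u'^{-1}$ fixes the twin root $-\alpha$, and sends $\alpha$ to $u(-\alpha)$. Hence $u'^{-1}\mathbb A=H'\cup H''$, so $D(u')=H'$. The same argument for $u^{-1}$ gives $D(u'')=H'$. Therefore $j_{\mu(u)}=j_1$ on the wall of $u$, which is (V2).

**Step 4. Conclusion.**

By Proposition 3.9, $\varphi$ is admissible and $\mathcal J\cong\mathcal I(\varphi)$. By Proposition 3.2, $\varphi$ is a valuation. It depends only on the choice of a chart $\mathbb A\to\mathcal J$. Applied to a masure $\mathcal I(\psi)$, the construction returns $\psi$, because $\mathbb A\cap u\mathbb A=D(u)$ there. This proves (1).

Let $R$ be a panel of $\mathbb A$ with root $\alpha$. The group $U_\alpha$ permutes simply transitively the lines of $X_R$ through the end that it fixes. The stabilizer of the image of $x$ is $U_{\alpha,x}$. So $\mathcal I(\varphi)$ is locally finite exactly when $\varphi$ is. The same is clearly true of density. Theorems A and B now give (2). ∎

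**Corollary 5.1.** *Let the diagram be a simply laced tree with a branch node, not of finite type. Examples are $\tilde D_n$, $\tilde E_n$ and $E_{10}$. Then every thick essential masure of this type is the essential masure of the split Kac–Moody group over a field with a nontrivial real valuation.*

*Proof.* A $D_4$ residue of $\Delta$ is defined over a commutative field $k$. Since the diagram is a simply laced tree, $\Delta$ is the twin building of the split group over $k$ [T92, MR, M].

Translate $\varphi$ so that $\varphi_{\alpha_i}(x_{\alpha_i}(1))=0$ for all $i$. For adjacent simple roots $a,b$, Lemma 4.1(1) gives
$$\varphi_{a+b}(x_{a+b}(st))=\varphi_a(x_a(s))+\varphi_b(x_b(t)).$$
With (V1), it follows that all the $\varphi_{\alpha_i}$ come from a single valuation of $k$. By the uniqueness in Theorem A, $\mathcal I(\varphi)$ is the masure constructed in [R16, H26]. ∎

## 6. Proof of Theorem D

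We use Tits's construction of twin trees with trivial commutation relations [T90, §9], with a discontinuous torus action. Let $\omega$ be the $3$-adic valuation of $\mathbb Q$, and put
$$\chi(t)=\operatorname{sgn}(t)\,t^2.$$
This is an endomorphism of $\mathbb Q^*$ with $\omega\circ\chi=2\omega$.

**The group.** Take the type $\tilde A_1$, with $\delta=\alpha_0+\alpha_1$, and let $\{i,j\}=\{0,1\}$. Put $T=h_0(\mathbb Q^*)\times h_1(\mathbb Q^*)$, with characters
$$\bar\alpha_i(h_i(t))=t^2,\qquad\bar\alpha_i(h_j(t))=\chi(t)^{-1}.$$
Let $L_i=\mathrm{SL}_2(\mathbb Q)\rtimes h_j(\mathbb Q^*)$, where $h_i(t)=\mathrm{diag}(t,t^{-1})$. Here $T$ scales the upper and lower unipotent elements $x_i(c)$ and $y_i(c)$ by $\bar\alpha_i$ and $\bar\alpha_i^{-1}$.

Let $n_i=\mu(x_i(1))$ and $N=\langle T,n_0\rangle*_T\langle T,n_1\rangle$. Then $N/T=W$, and $W$ acts freely on $\Phi=W\alpha_0\sqcup W\alpha_1$. So the groups $U_{\alpha_i}=x_i(\mathbb Q)$ induce an $N$-equivariant family $(U_\beta)_{\beta\in\Phi}$, with $U_{-\alpha_i}=y_i(\mathbb Q)$. Put
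$$A_i=\bigoplus_{k\ge0}U_{\alpha_i+k\delta},\qquad B=(A_0*A_1)\rtimes T .$$

Let $TU_{-\alpha_i}$ act on $A_j$ through $T$. Let $F_i$ be the free product of copies of $A_j$ indexed by $L_i/TU_{-\alpha_i}$, with the induced action of $L_i$. The copy indexed by $n_i$ is $\bigoplus_{k\ge1}U_{\alpha_i+k\delta}$, and $U_{\alpha_i}$ centralizes it. The other copies are permuted simply transitively by $U_{\alpha_i}$. Hence $F_i\rtimes TU_{\alpha_i}=B$. Define
$$G=(F_0\rtimes L_0)*_B(F_1\rtimes L_1).$$

As in Lemma 3.8, the groups $U_\beta$ embed $N$-equivariantly in $G$. Every prenilpotent pair of root groups is conjugate into some $A_i$, so it commutes. The elements $\mu(u)$ exist in the $L_i$, and $U_{-\alpha_i}\not\subset B$. So $G$ is a root group datum.

**The valuation.** Let $n_i$ act on $\mathbb A$ by $s_i$, and let $h_i(t)$ translate by $-\omega(t)\alpha_i^\vee$. Since $\omega\circ\chi=2\omega$, we have $\alpha_i(\nu t)=-\omega(\bar\alpha_i(t))$ for $t\in T$, and this defines an action of $N$. Put $\varphi_{\alpha_i}(x_i(c))=\omega(c)$, and transport by $N$.

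Then (V1) and (V2) hold, and $\varphi$ is locally finite. All commutator conditions for prenilpotent pairs are trivially satisfied. So $\varphi$ is a valuation in the full sense of [C, §2.2].

**Failure of admissibility.** Let $o$ be the origin. Write
$$k=y_0(3)=x_0(\tfrac13)\,n\,x_0(\tfrac13),\qquad n=\mu(k).$$
The wall of $k$ is $\alpha_0=1$, and the wall of $x_1(-9)$ is $\alpha_1=-2$. So $v=n^{-1}x_1(-9)\,n\in U_{\alpha_1+2\alpha_0}$ has valuation $0$. It commutes with $U_{\alpha_0}$, and therefore
$$kvk^{-1}=x_0(\tfrac13)\,x_1(-9)\,x_0(-\tfrac13)\in P_o .$$

Multiply on the right by $x_1(9)$, and conjugate by $y_1(1)$, which commutes with $U_{\alpha_0}$. This gives $g=x_0(\frac13)\cdot{}^lx_0(-\frac13)\in P_o$, where
$$l=y_1(1)\,x_1(-9)=x_1(\tfrac98)\,h_1(-\tfrac18)\,y_1(-\tfrac18).$$
The element $h_1(-\frac18)$ scales $U_{\alpha_0}$ by $\chi(-8)=-64$. Hence
$$g=x_0(\tfrac13)\,x_1(\tfrac98)\,x_0(\tfrac{64}3)\,x_1(-\tfrac98)\in P_o\cap U(C_+).$$

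The $\alpha_0$-component of $g$ is $x_0(65/3)$, which has valuation $-1$. By Proposition 3.2, $\varphi$ is not admissible. By Theorem A, it has no masure.

Finally, a good family of parahoric subgroups $Q$ would satisfy $P_o\subset Q(o)$ and $N\cap U(C)Q(o)=N_o$ for every $C$ [C, §3.7.3]. The proof of Proposition 3.2 shows that this is incompatible with the element $g$. So no good family exists. ∎
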